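\documentstyle[12pt]{article}
\begin{document}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\nnb{\nonumber}
\def\rar{\rightarrow}
\def\Re{\mbox{\rm Re}}
\def\sla#1{#1\!\!\!/}

\title{{\Large\bf Rare $B\rar K^{(\ast)}\nu\bar\nu$ decays beyond standard model:
bounds on the spectra for arbitrary neutrino masses}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $B\rar K^{(\ast)}\nu\bar\nu$ decays are studied with the most general
four--fermion Hamiltonian and any number of Dirac or Majorana neutrinos of
arbitrary masses. It is proved that the missing mass--squared spectra obey
inequalities that contain no Wilson coefficient and no neutrino mass. In the
large energy limit, the spectra of the $K$ and of the longitudinal $K^\ast$,
divided by their standard model values, can never decrease with $q^2$. A
similar statement holds for the transverse $K^\ast$. Explicit bounds are
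obtained for general form factors. For the $K$ and the longitudinal $K^\ast$
they differ from the optimal ones only at second order in symmetry breaking.
\end{abstract}

~~~PACS number(s): 12.60.--i, 13.20.He

\section{Introduction}
The Belle II experiment has found evidence for $B^+\rar K^+\nu\bar\nu$, with a
branching ratio $(2.3\pm0.7)\times10^{-5}$ that lies $2.7\sigma$ above the
Standard Model (SM) value \cite{Belle}. The excess is concentrated near a
missing mass--squared of $4~\mbox{GeV}^2$. This makes it important to know which
spectral shapes can be produced by short distance physics.

In the SM the $b\rar s\nu\bar\nu$ transition is generated by \cite{BB}
\bea
\label{sm}
{\cal H}_{eff}&=&2{\cal N}X_t\;\bar s\gamma^\mu(1-\gamma_5)b\;
\bar\nu\gamma_\mu(1-\gamma_5)\nu~,\\
{\cal N}&=&\frac{G_F\alpha_{em}}{4\sqrt2\pi\sin^2\theta_W}V_{tb}V_{ts}^\ast~,\nnb
\eea
where $X_t$ is the top quark loop function. Scalar and tensor interactions were
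added in \cite{KKM}. Aliev, \"Ozpineci and Savc{\i} \cite{AOS} took all ten
four--fermion operators, computed the longitudinal and transverse $K^\ast$
spectra for massless neutrinos, and varied one coefficient at a time.

Later work has gone further in several directions. Felkl, Li and Schmidt
\cite{FLS} obtained the rates for any number of massive neutrinos and studied
one or two operators at a time. Buras, Harz and Mojahed \cite{BHM} showed that
for massless neutrinos the spectra determine the vector, scalar and tensor
contributions uniquely, and compared these with dark sector operators. An exact
relation between meson and baryon rates was found in \cite{KMS} for massless
neutrinos with vector couplings. Fits of individual scenarios to the Belle II
data favor either a boson of mass near $2.1$ GeV or a pair of fermions of mass
near $0.6$ GeV \cite{FGOT,BFKN,Gar}. The review \cite{NB} remarks, for the
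active neutrinos, that local operators give only broad spectra.

For massless neutrinos that remark is evident from the formulae, because
different Lorentz structures do not interfere in the rate. With masses it is
not evident. Each pair of neutrinos has its own threshold, and the vector
amplitude interferes with the scalar and tensor ones with either sign. One might
expect that enough masses and couplings could imitate a peak.

In this paper we prove that they cannot. For each spectrum, normalized by a
known form factor expression, we obtain
\bea
\label{main}
R(s_1)\le C(s_1,s_2)\,R(s_2)~,\qquad s_1<s_2~,
\eea
where $s=q^2$ and $C$ depends only on $s_1$, $s_2$ and ratios of form factors.
The bound holds with all ten operators present, for any complex flavor
structure, any number of neutrinos and any masses. No constant below 1 is
possible. We find $C=1$ in the large energy limit, and $C$ close to 1 for
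realistic form factors. To our knowledge no such bound has been given before.

Section 2 contains the decay widths in a form suited to this purpose. The bounds
are proved in section 3. In section 4 we evaluate them and conclude.

\section{Differential decay width}
Consider a final pair of neutral spin--1/2 particles with masses $m_1,m_2$ and
momenta $p_1,p_2$, and let $q=p_1+p_2$. The general four--fermion amplitude is
\bea
\label{amp}
{\cal M}&=&{\cal N}\Big\{\bar s\gamma^\mu b\;\bar u\gamma_\mu(c_V+c_V'\gamma_5)v
+\bar s\gamma^\mu\gamma_5 b\;\bar u\gamma_\mu(c_A+c_A'\gamma_5)v\nnb\\
&&+\,\bar s b\;\bar u(c_S+c_S'\gamma_5)v
+\bar s\gamma_5 b\;\bar u(c_P+c_P'\gamma_5)v\nnb\\
&&+\,\bar s\sigma^{\mu\nu}b\;\bar u\sigma_{\mu\nu}(c_T+c_T'\gamma_5)v\Big\}~.
\eea
This is the amplitude of \cite{AOS} in a parity basis. We allow ten independent
complex constants for every pair. Majorana particles and lepton number violation
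are then included, since they only restrict the constants and supply a factor
$1/2$ for identical particles. We work at first order in (\ref{amp}) and neglect
QED corrections. In charged $B$ decays the tree level contribution through a
$\tau$ lepton is understood to be subtracted.

Define
\bea
x=\frac{m_1+m_2}{\sqrt s}~,\qquad y=\frac{m_1-m_2}{\sqrt s}~,\qquad
\beta=\sqrt{(1-x^2)(1-y^2)}~,\nnb
\eea
and the two non--negative functions
\bea
\label{J}
J_1(a,b)&=&\frac\beta2(1-y^2)\Big[(2+x^2)|a|^2+6x\,\Re(ab^\ast)+(1+2x^2)|b|^2\Big]~,\nnb\\
J_0(Z)&=&\frac{3\beta}2(1-x^2)|Z|^2~.
\eea
Both are set to zero below threshold. By the {\em partner} of a term we mean the
term obtained by exchanging $x\leftrightarrow y$ and primed with unprimed
coefficients.

We work in the rest frame of $q$, with the meson momenta along the third axis,
and write $\alpha^k=\gamma^0\gamma^k$. For a Dirac matrix $\Gamma$ let
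$W[\Gamma]$ be $\beta$ times the angular average of
$\mbox{Tr}[(\sla p_1+m_1)\Gamma(\sla p_2-m_2)\bar\Gamma]$. With
$|\vec p_1|^2=s\beta^2/4$, and no sum over $k$, the averaged traces are
\bea
(\gamma^k,\gamma^k):&&4(p_1p_2+m_1m_2)-\frac83|\vec p_1|^2=\frac{2s}3(1-y^2)(2+x^2)~,\nnb\\
(\alpha^k,\alpha^k):&&4(p_1p_2+m_1m_2)-\frac{16}3|\vec p_1|^2=\frac{2s}3(1-y^2)(1+2x^2)~,\nnb\\
(\gamma^k,\alpha^k):&&4(m_1E_2+m_2E_1)=2sx(1-y^2)~,\nnb\\
(1,1):&&4(p_1p_2-m_1m_2)=2s(1-x^2)~.\nnb
\eea
The Dirac equation gives $\bar u\gamma^0v=y\,\bar uv$. A factor $\gamma_5$ on the
right of $\Gamma$ reverses the sign of $m_2$, which exchanges $x$ and $y$. Traces
with a single $\gamma_5$ vanish for lack of four independent vectors. Therefore
\bea
\label{W}
W[\gamma^k(a+a'\gamma_5)+\alpha^k(b+b'\gamma_5)]&=&\frac{4s}3\Big[J_1(a,b)+\mbox{partner}\Big]~,\nnb\\
W[\gamma^0(a+a'\gamma_5)+c+c'\gamma_5]&=&\frac{4s}3\Big[J_0(ya+c)+\mbox{partner}\Big]~.
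\eea
By rotational invariance, the three values of $k$ and the spin--0 structure do
not interfere with one another.

The tensor operator is reduced to these structures by
$\sigma^{\mu\nu}\otimes\sigma_{\mu\nu}=
2\alpha^k\otimes\alpha^k+2\alpha^k\gamma_5\otimes\alpha^k\gamma_5$, summed over $k$.
Let $H^\mu$, $H_5^\mu$, $G^k$, $G_5^k$ be the hadronic matrix elements of
$\bar s\gamma^\mu b$, $\bar s\gamma^\mu\gamma_5b$, $\bar s\alpha^kb$,
$\bar s\alpha^k\gamma_5b$. Note that $\sqrt s\,\alpha^k=i\sigma^{k\nu}q_\nu$.
We use the standard form factors of \cite{HPQCD,BSZ}, which are positive. Let $m$
be the mass of the final meson and
$\lambda=[(m_B+m)^2-s][(m_B-m)^2-s]$. The non--zero components are
\bea
K:&&s|H^0|^2=(m_B^2-m^2)^2f_0^2~,\quad s|H^3|^2=\lambda f_+^2~,\quad
G^3=-\sqrt s\,\tau_KH^3~,\nnb\\
K^\ast_L:&&s|H_5^0|^2=\lambda A_0^2~,\quad s|H_5^3|^2=(8m_BmA_{12})^2~,\quad
G_5^3=\sqrt s\,\tau_LH_5^3~,\nnb\\
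K^\ast_T:&&s|G^1|^2=\lambda T_1^2~,\quad H^1=-\sqrt s\,\tau_\perp G^1~,\nnb\\
&&s|G_5^2|^2=(m_B^2-m^2)^2T_2^2~,\quad H_5^2=\sqrt s\,\tau_\parallel G_5^2~.\nnb
\eea
For $K^\ast_T$ we have taken the polarization along the second axis; the other
transverse polarization gives the same rate. The ratios appearing here are
\bea
\tau_K=\frac{f_T}{(m_B+m)f_+}~,&&\tau_L=\frac{T_{23}}{2(m_B+m)A_{12}}~,\nnb\\
\tau_\perp=\frac{V}{(m_B+m)T_1}~,&&\tau_\parallel=\frac{A_1}{(m_B-m)T_2}~.\nnb
\eea
The quark equations of motion give
$\langle\bar sb\rangle=\sqrt sH^0/(m_b-m_s)$ and
$\langle\bar s\gamma_5b\rangle=-\sqrt sH_5^0/(m_b+m_s)$.

Inserting these in (\ref{W}) and multiplying by the phase space factor
$|{\cal N}|^2\sqrt\lambda/(256\pi^3m_B^3)$, we get for $X=K,L,T$
\bea
\label{rate}
\frac{d\Gamma_X}{ds}=\frac{|{\cal N}|^2\sqrt\lambda}{192\pi^3m_B^3}\,P_X(s)\,R_X(s)~,
\eea
where
\bea
P_K=\lambda f_+^2~,\quad P_L=(8m_BmA_{12})^2~,\quad
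P_T=2\lambda T_1^2+2(m_B^2-m^2)^2T_2^2~,\nnb
\eea
and
\bea
\label{R}
R_K&=&\sum\Big[J_1(c_V,2\sqrt s\,\tau_Kc_T)
+\phi_K^2J_0\Big(yc_V+\frac{\sqrt s\,c_S}{m_b-m_s}\Big)\Big]~,\nnb\\
R_L&=&\sum\Big[J_1(c_A,-2\sqrt s\,\tau_Lc_T')
+\phi_L^2J_0\Big(yc_A-\frac{\sqrt s\,c_P}{m_b+m_s}\Big)\Big]~,\\
R_T&=&\sum\Big[w_\perp J_1(\sqrt s\,\tau_\perp c_V,2c_T)
+w_\parallel J_1(\sqrt s\,\tau_\parallel c_A,-2c_T')\Big]~.\nnb
\eea
The sums run over all final pairs and, for each pair, over the displayed term
and its partner. The weights are
\bea
\phi_K=\frac{(m_B^2-m^2)f_0}{\sqrt\lambda f_+}~,\quad
\phi_L=\frac{\sqrt\lambda A_0}{8m_BmA_{12}}~,\quad
w_\perp=1-w_\parallel=\frac{2\lambda T_1^2}{P_T}~.\nnb
\eea
The rates themselves are not new \cite{FLS}. For zero masses the relative weights
of the vector, scalar and tensor terms in (\ref{R}) agree with Eqs.~(8) and (13)
of that paper.

In the SM $R_K=R_L=24X_t^2$. Hence $R_K$ and $R_L$ are, up to this constant, the
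ratios of the spectra to their SM values. Similarly $R_T$ is constant for
massless neutrinos with a pure tensor coupling.

The large energy limit is $m/m_B\rar0$ at fixed $s/m_B^2<1$, with $\alpha_s$
corrections neglected. In this limit the form factor relations of \cite{Charles}
give
\bea
\label{leet}
\phi_K=\phi_L=1~,\qquad w_\perp=w_\parallel=\frac12~,\qquad
\mbox{all $\tau$'s independent of $s$}~.
\eea
We do not assume (\ref{leet}) unless we say so.

\section{Bounds on the missing mass--squared spectrum}
The separate terms in (\ref{R}) need not increase with $s$. For example,
$J_0(yc_V)$ rises from threshold and then falls like $1/s$. What controls their
sum is best seen in the usual light--front variables \cite{LB}. Fix two null
vectors $n,\bar n$ in the $0$--$3$ plane with $n\bar n=1$, and put
$q=\bar n+sn/2$.

\medskip\noindent{\bf Lemma.} {\em If $\Gamma$ is independent of $s$ and
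$\sla n\,\Gamma\sla n=0$, then $W[\Gamma]$ is a non--decreasing function of $s$.}

\medskip\noindent{\em Proof.} Let $k_\perp$ be a transverse vector of length $k$, and write
\bea
p_1=u\bar n+k_\perp+\frac{k^2+m_1^2}{2u}\,n~,\qquad
p_2=(1-u)\bar n-k_\perp+\frac{k^2+m_2^2}{2(1-u)}\,n~.\nnb
\eea
At fixed $u\in(0,1)$ the trace defining $W$ is a polynomial in $k_\perp$ of degree
at most four, with no explicit dependence on $s$. Its quartic term is proportional
to $\mbox{Tr}[\sla n\,\Gamma\sla n\,\bar\Gamma]=0$. Its odd terms vanish on
averaging over the azimuth. The average is thus ${\cal A}(u)+{\cal B}(u)k^2$.

The trace is a sum of squared moduli for every real $k_\perp$, so
${\cal A},{\cal B}\ge0$. Two--body phase space is flat in $u$ and in the azimuth,
and momentum conservation fixes $k^2=u(1-u)s-(1-u)m_1^2-um_2^2$. Hence
\bea
W[\Gamma]=\int_0^1du\;\theta(k^2)\,\Big[{\cal A}(u)+{\cal B}(u)k^2\Big]~.\nnb
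\eea
Since $k^2$ increases with $s$, the integrand does not decrease. $\Box$

\medskip
The rest frames of $q$ for different $s$ are related by boosts along the third
axis, which leave $\gamma^1$, $\gamma^2$ and $\alpha^3$ unchanged. In each rest
frame $\sla n=(\gamma^0-\gamma^3)/\sqrt s$ and
$\sla n\gamma^1=(\alpha^1+i\alpha^2\gamma_5)/\sqrt s$. The Lemma applies to
\bea
\Gamma&=&\sla n(a+a'\gamma_5)-\alpha^3(t+t'\gamma_5)+c+c'\gamma_5~,\nnb\\
\Gamma&=&\gamma^1(a+a'\gamma_5)+i\gamma^2(d+d'\gamma_5)+\sla n\gamma^1(t+t'\gamma_5)~,\nnb
\eea
with arbitrary constant coefficients. By (\ref{W}), the two sums
\bea
\label{mono}
&&J_1(a,\sqrt s\,t)+J_0(ya+\sqrt s\,c)+\mbox{partner}~,\nnb\\
&&J_1(\sqrt s\,a,t)+J_1(\sqrt s\,d,t')+\mbox{partner}
\eea
are therefore non--decreasing. These are the combinations in (\ref{R}) with equal
weights and constant $\tau$'s.

From now on $0<s_1<s_2<(m_B-m)^2$. Write $R_X=w_1S_1+w_2S_2$, where $S_1$ and $S_2$
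are the sums of the first and second $J$ in (\ref{R}). Thus
$(w_1,w_2)=(1,\phi_X^2)$ for $X=K,L$, and $(w_1,w_2)=(w_\perp,w_\parallel)$ for $X=T$.
If $S_i$ contains a ratio $\tau$, set $\rho_i=\tau(s_1)/\tau(s_2)$; otherwise set
$\rho_i=1$. With $\sigma=s_1/s_2$, define
\bea
\Lambda_i=\Big(\epsilon_i+\sqrt{\rho_i+\epsilon_i^2}\Big)^2~,\qquad
\epsilon_i=\frac{|1-\rho_i|}{1-\sigma}\sqrt{\frac{(2+\sigma)(1+2\sigma)}8}~.\nnb
\eea

\medskip\noindent{\bf Theorem 1.} {\em For $X=K,L,T$, and for any number of
neutrinos with any masses and couplings, the inequality (\ref{main}) holds with}
\bea
\label{C1}
C=\max_iw_i(s_1)\;\max_i\frac{\Lambda_i}{w_i(s_2)}~.
\eea
{\em In the limit (\ref{leet}) $C=1$, so that all three $R_X$ are non--decreasing.
In that limit the attainable values of $(R_X(s_1),R_X(s_2))$ are exactly those with
$0\le R_X(s_1)\le R_X(s_2)$.}

\medskip\noindent{\em Proof.} Pairs that are closed at $s_1$ only add to $R_X(s_2)$,
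so we drop them. For the remaining pairs $x^2,y^2\le\sigma$ at $s_2$.

Let $Q$ be the $2\times2$ matrix of the square bracket in (\ref{J}), so that
$\det Q=2(1-x^2)^2$. Let $Q_\rho$ be the matrix obtained by multiplying one
argument of $J_1$ by $\rho$. The eigenvalues of $Q^{-1}Q_\rho$ have product $\rho^2$
and sum
\bea
2\rho+(1-\rho)^2\,\frac{(2+x^2)(1+2x^2)}{2(1-x^2)^2}~.\nnb
\eea
The larger eigenvalue increases with $x^2$, and equals $\Lambda_i$ for $x^2=\sigma$,
$\rho=\rho_i$. Let $\hat S_i(s)$ be $S_i(s)$ with $\tau$ frozen at $\tau(s_1)$. We
have just shown that $\hat S_i(s_2)\le\Lambda_iS_i(s_2)$. By (\ref{mono}),
$\hat S_1+\hat S_2$ is non--decreasing. Hence
\bea
\frac{R_X(s_1)}{\max_iw_i(s_1)}\le(\hat S_1+\hat S_2)(s_1)\le(\hat S_1+\hat S_2)(s_2)
\le\max_i\frac{\Lambda_i}{w_i(s_2)}\,R_X(s_2)~.\nnb
\eea

For the last statement, a massless pair with only $c_V$, $c_A$ or $c_T$ gives an
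arbitrary constant $R_K$, $R_L$ or $R_T$, respectively. A second pair with threshold
between $s_1$ and $s_2$ adds an arbitrary positive amount at $s_2$ alone. $\Box$

\medskip
The last argument works for any form factors. It shows that every valid constant
satisfies $C\ge1$, and that there is no bound in the opposite direction.

The constant (\ref{C1}) exceeds 1 at first order in the breaking of (\ref{leet}).
For $X=K,L$ the first order can be removed. Put $\phi_i=\phi_X(s_i)$ and
\bea
\delta=\frac{\ln[\tau_X(s_2)/\tau_X(s_1)]}{\ln(s_2/s_1)}~,\qquad
\eta=\frac{s_2\phi_1^{-2}-s_1\phi_2^{-2}}{s_2-s_1}~,\qquad g=1-4\delta-6\delta^2~.\nnb
\eea
In the limit (\ref{leet}) one has $\delta=0$ and $\eta=1$.

\medskip\noindent{\bf Theorem 2.} {\em Let $X=K$ or $L$. For any number of
neutrinos with any masses and couplings,
\bea
\label{C2}
R_X(s_1)\le(s_2/s_1)^\kappa\,R_X(s_2)
\eea
in each of the following cases.

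\smallskip\noindent
(a) $|\delta|\le1/8$, $\eta\ge1$ and $\phi_1^2\le1+\min(1,g)/3$, with
$\kappa=3\delta^2/(1+4\delta)$.

\smallskip\noindent
(b) $|\delta|\le1/8$, $1/4\le\eta<1$ and $\phi_1^2,\phi_2^2\le11/10$, with
\[\kappa=\max\{3\delta^2/(1+4\delta),\,(1-\eta)^2/\eta\}~.\]

\noindent
(c) $\eta\ge1$ and all tensor couplings vanish, with $\kappa=0$.

\smallskip\noindent
Conversely, if $\delta\ne0$ or $\eta<1$, there are masses and couplings for which
$R_X(s_1)>R_X(s_2)$.}

\medskip
In particular, when $\phi_1^2\le4/3$, the bound with $C=1$ holds if and only if
$\delta=0$ and $\eta\ge1$.

\medskip\noindent{\em Proof.} If $\eta>1$, lower $\phi_2$ until $\eta=1$. This cannot
raise $R_X(s_2)$, so we may assume $\eta\le1$. Only the form factors at $s_1$ and
$s_2$ enter (\ref{C2}), and we are free to interpolate between them. We take
$\tau\propto s^\delta$ and $\phi^{-2}$ linear in $s$. The intercept of this line at
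$s=0$ is $\eta$.

It suffices to treat one term of (\ref{R}) that is open at $s_1$. It has the form
\bea
r(s)=J_1(a,b)+\phi^2J_0(Z)~,\qquad b\propto\sqrt s\,\tau~,\qquad Z=ya+\sqrt s\,c~,\nnb
\eea
with constant $a$ and $c$. We assume no ordering of $|x|$ and $|y|$, so partners are
covered. With $\partial=s\,d/ds$, we shall prove $(\partial+\kappa)r\ge0$ on
$[s_1,s_2]$. Integration then gives (\ref{C2}).

{\em The derivative.} Let $\xi=x^2/(1-x^2)$, $\zeta=y^2/(1-y^2)$ and $\chi=x/(1-x^2)$.
Then $\chi^2=\xi(1+\xi)$ and
\bea
J_1&=&\frac{\beta^3}2\Big[(2+3\xi)|a|^2+6\chi\Re(ab^\ast)+(1+3\xi)|b|^2\Big]~,\nnb\\
J_0&=&\frac{3\beta^3}2(1+\zeta)|Z|^2~.\nnb
\eea
The derivatives we need are
\bea
&&\partial\xi=-\xi(1+\xi)~,\quad\partial\chi=-\Big(\frac12+\xi\Big)\chi~,\quad
\partial\ln\beta^2=\xi+\zeta~,\quad\partial\ln(1+\zeta)=-\zeta~,\nnb\\
&&\partial b=\Big(\frac12+\delta\Big)b~,\quad\partial Z=\frac Z2-ya~,\quad
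\partial\ln\phi^2=\eta\phi^2-1~.\nnb
\eea
Introduce the abbreviations
\bea
&&\ell=2\kappa+3\zeta~,\quad h=\ell+2+4\delta~,\quad Y=\ell+\xi~,\quad
U=2\kappa+3\xi+\zeta+2\eta\phi^2~,\nnb\\
&&E_a=3\xi Y+2\ell~,\qquad E_b=3\xi(Y+1+4\delta)+h~.\nnb
\eea
Then
\bea
\label{d1}
(\partial+\kappa)J_1&=&\frac{\beta^3}4\Big[E_a|a|^2+6\chi(Y+2\delta)\Re(ab^\ast)+E_b|b|^2\Big]~,\\
\label{d0}
(\partial+\kappa)(\phi^2J_0)&=&\frac{3\beta^3}2(1+\zeta)\phi^2
\Big[\frac U2|Z|^2-2y\,\Re(aZ^\ast)\Big]\nnb\\
&\ge&-\frac{\beta^3}4\,\frac{12\phi^2\zeta}U\,|a|^2~.
\eea
In case (c) we have $b=0$, $E_a\ge6\zeta$ and $U\ge2\phi^2$. The sum of (\ref{d1})
and (\ref{d0}) is then non--negative, which proves (c).

In cases (a) and (b), $E_b>0$, $g\ge13/32$ and $\kappa\ge2\delta^2$. The minimum over
$b$ of the bracket in (\ref{d1}) is $|a|^2D/E_b$, where
\bea
D=E_aE_b-9\xi(1+\xi)(Y+2\delta)^2=2\ell h+12(\ell-3\delta^2)\xi+6g\xi^2\ge0~.\nnb
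\eea
It remains to show that $\Omega=DU-12\phi^2\zeta E_b$ is non--negative.

{\em Three estimates.} First, $\kappa(1+4\delta)\ge3\delta^2$ and $1-4\delta\ge g$ give
\bea
D-6\zeta E_b&=&4\kappa h+6\xi\Big[2\kappa(1+4\delta)-6\delta^2+\ell(1-4\delta)+g\xi-3\zeta Y\Big]\nnb\\
&\ge&4\kappa h+6\xi Y(g-3\zeta)~.\nnb
\eea
Put $e=1-\eta$ and drop the term $2\kappa D$. We obtain
\bea
\label{e1}
\Omega&\ge&D(\zeta+3\xi)+2\eta\phi^2(D-6\zeta E_b)-12e\phi^2\zeta E_b\nnb\\
&\ge&D(\zeta+3\xi)+\phi^2h(8\eta\kappa-12e\zeta)-36e\phi^2(1+4\delta)\zeta\xi\nnb\\
&&-\,12\phi^2\xi Y(3\zeta-\eta g)~.
\eea

Second, let $N=1+\min(1,g)/3$ in case (a) and $N=11/10$ in case (b). In both cases
$\phi_1^2\le N\le1+g/3$, so that
$\phi_1^{-2}-\eta\ge\eta(1/N-1)\ge-\eta g/(3N)$. The term is open at $s_1$, hence
$y^2\le s_1/s$. For $\zeta>0$ this means $s/s_1-1\le1/\zeta$, and therefore
\bea
\phi^{-2}=\phi_1^{-2}+(\phi_1^{-2}-\eta)\Big(\frac s{s_1}-1\Big)
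\ge\frac1N-\frac{\eta g}{3N\zeta}~.\nnb
\eea
It follows that
\bea
\label{e2}
\phi^2(3\zeta-\eta g)\le3N\zeta~,
\eea
which is also true for $\zeta=0$.

Third, use $h\ge3\zeta$, $\ell h\ge9\zeta^2+12\kappa\zeta+6(1+2\delta)\zeta$ and
$12(\ell-3\delta^2)\ge36\zeta+6\kappa$. These give
\bea
\label{e3}
D(\zeta+3\xi)&\ge&6h\zeta^2+36(1+2\delta)\zeta\xi+90\zeta^2\xi+(108+6g)\zeta\xi^2\nnb\\
&&+\,\kappa(12\zeta^2+78\zeta\xi+18\xi^2)~.
\eea

{\em Positivity.} Insert (\ref{e2}) and (\ref{e3}) in (\ref{e1}). For $0\le j\le6$ we
have $6h\zeta^2\ge jh\zeta^2+(18-3j)\zeta^3$, and so
\bea
\Omega&\ge&h\Big[j\zeta^2-12e\phi^2\zeta+8\eta\kappa\phi^2\Big]
+36\zeta\xi\Big[1+2\delta-e\phi^2(1+4\delta)\Big]\nnb\\
&&+\,\kappa\Big[12\zeta^2+(78-72N)\zeta\xi+18\xi^2\Big]\nnb\\
&&+\,\zeta\Big[(18-3j)\zeta^2+(90-108N)\zeta\xi+(108+6g-36N)\xi^2\Big]~.\nnb
\eea
The third bracket is non--negative for $N\le4/3$, since $18^2<4\cdot12\cdot18$.

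In case (a) take $j=0$. Here $e=0$, so the first two brackets are non--negative. The
fourth is at least $18\zeta^2-54\zeta\xi+60\xi^2\ge0$.

In case (b) take $j=5$. Here $\phi^2\le11/10$ on the whole interval. The first bracket
is non--negative because $\eta\kappa\ge e^2\ge0.9\,e^2\phi^2$. The second is
non--negative because $e\phi^2\le33/40<5/6\le(1+2\delta)/(1+4\delta)$. The fourth is at
least $3\zeta^2-28.8\,\zeta\xi+70.8\,\xi^2$, whose discriminant is negative. This proves
(a) and (b).

{\em The converse.} Take one pair with $m_1=m_2=\mu/2$ and $\mu$ small, and let $t$
be real. For the displayed term choose $a=1$, $b=\mu t\sqrt s\,\tau$, $Z=0$, and switch
off its partner. Then
\bea
r=1+\mu^2\Big(3t\tau+\frac12t^2s\tau^2\Big)+O(\mu^4)~.\nnb
\eea
If $\delta\ne0$, a small $t$ of suitable sign gives $r(s_1)>r(s_2)$.

Next keep only the partner, which has $x=0$ and $y=\mu/\sqrt s$, and choose $a=1$,
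$b=0$, $c=\mu t$. Then
\bea
r=1+\frac32\mu^2\Big[\phi^2s\Big(t+\frac1s\Big)^2-\frac1s\Big]+O(\mu^4)~.\nnb
\eea
If $0<\eta<1$, write $\phi^{-2}=\eta+\omega s$ and take $t=\omega/\eta$. The bracket
becomes $(1/\eta-1)/s$ plus a constant, which is strictly decreasing. If $\eta\le0$,
then $\phi_2$ is smaller than it would be for a small positive $\eta$, and the
couplings chosen for that value still work. $\Box$

\medskip
The bounds pass directly to binned data. Let every point of a bin $I_1$ lie below every
point of a bin $I_2$, and let $\bar C$ be the supremum of $C$ over $I_1\times I_2$.
Averaging (\ref{main}) with any non--negative weights gives
\bea
\label{bins}
\langle R_X\rangle_{I_1}\le\bar C\,\langle R_X\rangle_{I_2}~.
\eea
For $X=K,L$ choose the weights to be the SM spectrum times the efficiency. The averages
are then proportional to the signal strengths in the two bins of true $q^2$. An upper
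limit in one bin is thus an upper limit in all lower bins, for all masses and couplings
at once.

Both theorems were proved pair by pair. They therefore apply also to the excess alone,
when it comes from final states that are absent in the SM.

\section{Numerical analysis}
The constants need only the form factors at two points. As an illustration we take
$s_1=4~\mbox{GeV}^2$, where the Belle II excess lies, and $s_2=8$ or
$12~\mbox{GeV}^2$. We use $m_B=5.280$, $m_K=0.496$ and $m_{K^\ast}=0.896$ GeV. The
form factors in Table 1 are rounded central values of the lattice fit \cite{HPQCD} and
of the combined sum rule and lattice fit \cite{BSZ}. Table 2 follows from Table 1 by
direct substitution.

\begin{table}[h]
$$
\begin{array}{|c|ccc|ccccccc|}
\hline
s&f_+&f_0&f_T&V&A_0&A_1&A_{12}&T_1&T_2&T_{23}\\ \hline
4&.419&.368&.417&.475&.473&.326&.285&.395&.340&.719\\
8&.546&.414&.541&.623&.623&.364&.308&.518&.377&.789\\
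12&.743&.476&.733&.860&.856&.419&.339&.712&.432&.892\\ \hline
\end{array}
$$
\caption{Form factors used as input; $s$ is in $\mbox{GeV}^2$.}
\end{table}

\begin{table}[h]
$$
\begin{array}{|c|c|cccc|c|l|c|}
\hline
X&s_2&\phi_1^2&\phi_2^2&\eta&\delta&\mbox{Theorem}&~~C&\mbox{minimum ratio}\\ \hline
K&8&1.06&1.16&1.02&-0.006&\mbox{2(a)}&1.0001&0.95\\
K&12&1.06&1.35&1.04&-0.008&\mbox{2(a)}&1.0003&0.85\\
L&8&1.00&0.97&0.97&\phantom{-}0.022&\mbox{2(b)}&1.001&0.94\\
L&12&1.00&0.84&0.91&\phantom{-}0.038&\mbox{2(b)}&1.011&0.84\\
T&8&&&&&1&1.10&0.86\\
T&12&&&&&1&1.25&0.67\\ \hline
\end{array}
$$
\caption{The constant $C$ for $s_1=4~\mbox{GeV}^2$, and the resulting lower bound on
the ratio of $d\Gamma_X/ds$ at $s_2$ to its value at $s_1$.}
\end{table}

Since no constant below 1 is possible, the bounds for the $K$ and the longitudinal
$K^\ast$ are within about one percent of optimal. We have not propagated the form factor
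uncertainties. They enter only through ratios, and $\kappa$ depends on $\delta$ and
$1-\eta$ quadratically. For example, in case (a) any $|\delta|\le0.05$ gives
$C\le1.011$ for $s_2/s_1=3$. For the transverse $K^\ast$ we have proved optimality only
in the limit (\ref{leet}), and the entries in Table 2 may be improvable.

The last column shows the physical content. For these form factors, the $B\rar K$
spectrum at $8$ and $12~\mbox{GeV}^2$ is at least $95\%$ and $85\%$ of its height at
$4~\mbox{GeV}^2$. No number of sterile neutrinos, and no tuning of their masses and
couplings, can make it fall faster. This covers the massive fermion scenarios of
\cite{FGOT,BFKN}, together with all their extensions to several states and interfering
operators. A narrow boson of mass $2.1$ GeV, on the other hand, violates (\ref{bins}).

A measured violation would therefore exclude the whole class (\ref{amp}). It would
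point to something else, such as a light mediator, invisible particles of another spin,
or operators with derivatives. We have not tested (\ref{bins}) on the present data. The
inclusive tag measurement has low efficiency at high $q^2$ and smears $q^2$
considerably \cite{FGOT}, so such a test requires the detector response.

In conclusion, the general four--fermion Hamiltonian restricts the shapes of the
$B\rar K^{(\ast)}\nu\bar\nu$ spectra even when the number, masses and couplings of the
neutrinos are all unknown. The restrictions are given by Eqs.~(\ref{C1}) and
(\ref{C2}), and they can be tested by comparing two bins of a single spectrum.

\end{document}
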